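\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\rr}{\mathbf r}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\btr}{\widetilde{\mathrm{tr}}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tpi}{\tilde\pi}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{\parindent}%
{-\baselineskip}{-0.5em}{\normalfont\bfseries}}
\makeatother
\newcommand{\para}[1]{\subsubsection{\normalfont\itshape #1.}}
\newtheorem*{thm}{Theorem}
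\newtheorem*{pro}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\title{A short proof of the Jacquet--Langlands correspondence\\ modulo $\ell$ for division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra of degree $d$ over a non-archimedean
local field $K$, and $\ell$ a prime different from the residual
characteristic. Dat proved that the Langlands--Jacquet transfer from
$\GL_d(K)$ to $D^\times$ can be reduced modulo $\ell$, and that it then
matches the super-Speh representations with the irreducible representations
of $D^\times$. We give a short proof of both theorems. Like Dat, we start from
the classical correspondence and from Vign\'eras' results on $\GL_n$. From
there on we need no resolution on the building, no Hecke algebra, no
construction of the representations of $D^\times$ and no Fong--Swan theorem.
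On the side of $D^\times$ the main point is a single inequality, which follows
from Clifford theory for two cyclic quotients.
\end{abstract}

\tableofcontents

\section{Statement of the results}

We fix a non-archimedean local field $K$, of any characteristic, whose residue
field has $q$ elements and characteristic $p$, a central division $K$-algebra
$D$ of dimension $d^2$, and a prime $\ell\neq p$. Put $G_n=\GL_n(K)$ and
$G=G_d$. Representations are smooth, with coefficients in $C=\Ql$ or $\Fl$,
and $\RR(\Gamma,C)$ is the Grothendieck group of representations of finite
length of a group $\Gamma$. A character of $K^\times$ is viewed as a character
of $G_n$ or $D^\times$ through the determinant or the reduced norm, and $\nu$ is
the normalized absolute value. Parabolic induction, written $\times$, and
Jacquet functors are normalized by a fixed square root of $q$ in $\Zl$.
Cuspidal representations are irreducible by convention.

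\subsection{The classical correspondences}

\para{The transfer}\label{classical}
An element of $G$ or $D^\times$ is \emph{elliptic} if its (reduced)
characteristic polynomial is irreducible and separable. Elliptic elements
$\gamma\in G$ and $\gamma'\in D^\times$ \emph{match} if these polynomials are
equal. The character $\theta_x$ of a virtual $\Ql$-representation $x$ is a
locally constant function on the elliptic set \cite{HC}.

By \cite{DKV,Bad02,Bad07} (see \cite[\S2.1]{Dat07} for the passage to $\Ql$)
there is a homomorphism $\LJ_{\Ql}:\RR(G,\Ql)\to\RR(D^\times,\Ql)$
characterized by
\begin{equation}\label{eq:char}
\theta_x(\gamma)=(-1)^{d-1}\,\theta_{\LJ_{\Ql}(x)}(\gamma')
\qquad\text{whenever $\gamma$ and $\gamma'$ match.}
\end{equation}
It commutes with twists and kills properly induced representations. It sends
an irreducible representation either to $0$ or, up to sign, to an irreducible
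representation with the same central character. It restricts to a bijection
from the discrete series of $G$ onto $\Irr_{\Ql}(D^\times)$, whose inverse is
the Jacquet--Langlands correspondence $\JL_{\Ql}$.

\para{Speh representations}\label{speh0}
If $\ts$ is a cuspidal $\Ql$-representation of $G_m$ and $r\geq1$, the
\emph{Speh representation} $\delta_r(\ts)$ is the unique irreducible
subrepresentation of $\ts\times\ts\nu\times\dots\times\ts\nu^{r-1}$. It
determines $\ts$ and $r$. The Zelevinsky involution $Z$ exchanges Speh
representations and discrete series, and $[Z\delta_r(\ts)]$ equals
$(-1)^{r-1}[\delta_r(\ts)]$ modulo properly induced representations
\cite{Zel}. Thus $j=\JL_{\Ql}^{-1}\circ Z$ is a bijection from the Speh
representations of $G$ onto $\Irr_{\Ql}(D^\times)$, compatible with twists and
central characters, and
\begin{equation}\label{eq:j}
\LJ_{\Ql}[\delta_r(\ts)]=(-1)^{r-1}\,[\,j\delta_r(\ts)\,]\qquad(d=mr).
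\end{equation}

\subsection{$\ell$-modular correspondences}

\para{Congruences and Brauer characters}\label{defs}
Let $\Gamma$ be $G_n$ or $D^\times$. The integral irreducible
$\Ql$-representations span a subgroup $\RR^{\rm int}(\Gamma,\Ql)$, on which
reduction modulo $\ell$ defines a homomorphism $r_\ell$ to $\RR(\Gamma,\Fl)$
\cite[II.5.11]{Vig96}. Two integral representations are \emph{congruent} if
they have the same image under $r_\ell$. A \emph{lift} of an irreducible
$\Fl$-representation $\pi$ is an integral representation with image $[\pi]$.

For an endomorphism $a$ of a finite-dimensional $\Fl$-vector space, let
$\btr(a)\in\Zl$ be the sum of the Teichm\"uller lifts of its eigenvalues. Let
$\gamma$ be an elliptic element of order prime to $\ell$ modulo the centre
(see \ref{regular}). The \emph{Brauer character} of an $\Fl$-representation
$\pi$ of finite length is
\[
\tilde\theta_\pi(\gamma)=\btr(\gamma\mid\pi^H),
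\]
where $H$ is any small enough open pro-$p$-subgroup normalized by $\gamma$. It
is additive in $\pi$. For $D^\times$ it is just $\btr(\pi(\gamma))$. For $G$ one
has to prove that it is independent of $H$, and we include this in the first
theorem.

\para{Langlands--Jacquet modulo $\ell$}\label{thmLJ}
The following is \cite[Th\'eor\`eme 1.2.3]{Dat12}.

\begin{thm}
The Brauer character of every element of $\RR(G,\Fl)$ is well defined, locally
constant and invariant under conjugation. There is a homomorphism
$\LJ_{\Fl}:\RR(G,\Fl)\to\RR(D^\times,\Fl)$ such that
\begin{enumerate}
\item[\rm(i)] $\tilde\theta_x(\gamma)=(-1)^{d-1}\tilde\theta_{\LJ_{\Fl}(x)}(\gamma')$
for all $x$ and all matching $\gamma,\gamma'$ of order prime to $\ell$ modulo
the centre;
\item[\rm(ii)] $\LJ_{\Fl}\circ r_\ell=r_\ell\circ\LJ_{\Ql}$ on
$\RR^{\rm int}(G,\Ql)$.
\end{enumerate}
Each of these two properties determines it.
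\end{thm}

\para{Jacquet--Langlands modulo $\ell$}\label{thmJL}
Let $\sigma$ be a cuspidal $\Fl$-representation with lift $\ts$. We show in
\ref{speh} that the reduction of $\delta_r(\ts)$ is irreducible and independent
of $\ts$. It is denoted by $\delta_r(\sigma)$, and called \emph{super-Speh} if
$\sigma$ is supercuspidal. The main theorem is
\cite[Th\'eor\`eme 1.2.4]{Dat12}.

\begin{thm}
There is a unique bijection ${}^z\JL_{\Fl}$ from $\Irr_{\Fl}(D^\times)$ onto
the set of super-Speh $\Fl$-representations of $G$ such that
$\LJ_{\Fl}[{}^z\JL_{\Fl}(\rho)]=\pm[\rho]$ for all $\rho$.

Moreover every $\rho\in\Irr_{\Fl}(D^\times)$ has a lift. For every lift $\trho$,
the representation $Z(\JL_{\Ql}(\trho))$ is integral with irreducible
reduction, and
\[
{}^z\JL_{\Fl}(\rho)=r_\ell\big(Z(\JL_{\Ql}(\trho))\big).
\]
In particular this formula also determines ${}^z\JL_{\Fl}$.
\end{thm}

\para{Earlier proofs}
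Besides Dat's proof, we know of that of M\'inguez and S\'echerre
\cite[Cor.~1.14, Thm.~1.16]{MS17}. They treat all inner forms of $G$, using
Dat's Brauer characters and the theory of types for inner forms. Both proofs
transfer congruences by Brauer characters and then compare the numbers of lifts
on the two sides, the second idea coming from Vign\'eras' work on the Langlands
correspondence \cite{Vig01}. We keep this plan. Counting lifts up to unramified
twist, as we do, is the formulation of \cite{Sec,MS17}.

We quote three results of Vign\'eras on $\GL_n$ alone, stated as (V1)--(V3) in
\S\ref{GL}. They rest on the theory of types, and both earlier proofs use them
too. The other steps are simplified as follows.

\begin{itemize}
\item Brauer characters are constructed in \cite{Dat12}, for any reductive
group, from the resolutions of \cite{MeSo}, and in Vign\'eras' appendix to that
paper from Kirillov--Howe theory. For $\GL_d$ no construction is needed: their
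existence follows from the surjectivity of $r_\ell$, which has to be proved
anyway (\ref{brauer}).

\item That $\delta_r(\sigma)$ is independent of the lift is proved in
\cite[2.2.3]{Dat12} and \cite{MS14} through the Hecke algebras of simple types.
We deduce it from Frobenius reciprocity and the geometric lemma (\ref{speh}).

\item The numerical criterion for $D^\times$ in \cite[2.3.2]{Dat12} combines
Clifford theory with Broussous' construction \cite{Bro} of the representations
of $D^\times$. We use only an inequality, a weak form of the counts in
\cite[Props.~1.3, 1.4]{MS17}. It becomes elementary on restriction to
$\OO_D^\times$, because the lifts of an irreducible representation of that group
are parametrized by a cyclic $\ell$-group (\ref{bound}).

\item We need neither the converse half of the numerical criteria nor their
extension to Speh representations. The existence of lifts for $D^\times$, taken
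in \cite{Dat12} from the Fong--Swan theorem, comes out as a consequence
(\ref{proofJL}).
\end{itemize}

\section{Brauer characters and Grothendieck groups}

\subsection{Brauer characters}

In this subsection $\Gamma$ is $G$ or $D^\times$. Let $\mu_{\ell'}\subset\Zl^\times$
be the group of roots of unity of order prime to $\ell$, and $\mathfrak m$ the
maximal ideal of $\Zl$.

\para{Elements of order prime to $\ell$}\label{regular}
Let $\gamma\in\Gamma$ be elliptic. Since $K[\gamma]^\times/K^\times$ is compact,
$\gamma$ normalizes arbitrarily small open pro-$p$-subgroups. It has
\emph{order prime to $\ell$ modulo the centre} if there are an integer $n\geq1$
prime to $\ell$ and $z\in K^\times$ such that $\gamma^nz^{-1}$ is a principal
unit of the field $K[\gamma]$. This says that the characteristic polynomial of
$\gamma^nz^{-1}$ is integral and reduces to $(X-1)^d$. So a pair $(n,z)$ which
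works for $\gamma$ also works for its conjugates, for all nearby elements, and
for the matching elements of the other group.

\para{Comparison with the ordinary character}\label{brauer}
Fix such $\gamma$, $n$ and $z$. For a character $\omega:K^\times\to\Zl^\times$,
Hensel's lemma gives a unique $u_\omega\in1+\mathfrak m$ such that
$\omega(z)u_\omega^{-n}\in\mu_{\ell'}$.

\begin{lem}
Let $\tpi$ be an integral irreducible representation of $\Gamma$ with central
character $\omega$. Then $\tilde\theta_{r_\ell\tpi}(\gamma)$ is well defined, and
\begin{equation}\label{eq:brauer}
\tilde\theta_{r_\ell\tpi}(\gamma)=u_\omega^{-1}\,\theta_{\tpi}(\gamma).
\end{equation}
The function $\tilde\theta_{r_\ell\tpi}$ is locally constant and invariant under
conjugation.
\end{lem}

\begin{proof}
Let $H$ be an open pro-$p$-subgroup normalized by $\gamma$, so small that
$\theta_{\tpi}$ is constant on $\gamma H$. Integrating over $\gamma H$ gives
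$\theta_{\tpi}(\gamma)=\mathrm{tr}(\gamma\mid\tpi^H)$. The element
$\gamma^nz^{-1}$ acts on $\tpi^H$ with order a power of $p$. So every eigenvalue
$\alpha$ of $\gamma$ on $\tpi^H$ satisfies $(\alpha/u_\omega)^n\in\mu_{\ell'}$,
and $\alpha/u_\omega$ is the Teichm\"uller lift of the reduction of $\alpha$.
As $H$ is pro-$p$, taking $H$-invariants is exact and commutes with reduction.
Hence $\btr(\gamma\mid(r_\ell\tpi)^H)=u_\omega^{-1}\theta_{\tpi}(\gamma)$,
whatever $H$ is. The last assertion follows, because $u_\omega$ depends only on
$\omega$, $n$ and $z$.
\end{proof}

\subsection{Representations of $\GL_n(K)$}\label{GL}

\para{Jacquet functors and derivatives}\label{standard}
We use the following standard facts; see \cite[Ch.~II and III.1]{Vig96}, and
\cite[2.8, Prop.~6.7]{Dat05} for Jacquet functors. Subquotients of integral
representations of finite length are integral. Parabolic induction, Jacquet
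functors and contragredients preserve integrality and commute with $r_\ell$.
Frobenius reciprocity and the geometric lemma hold over both fields. So does the
theory of the derivatives $\pi\mapsto\pi^{(k)}$: they are exact, they satisfy
the Leibniz rule, and a non-zero representation of $G_n$, $n\geq1$, has a
non-zero derivative of positive order.

For a composition $\lambda=(\lambda_1,\dots,\lambda_s)$ of $n$, let
$\Wh_\lambda(\pi)$ be the vector space obtained from $\pi$ by taking derivatives
of orders $\lambda_1,\dots,\lambda_s$ in turn. It is the space of coinvariants
of $\pi$ for a character of the unitriangular group. If $\pi\neq0$, some
$\Wh_\lambda(\pi)$ is non-zero.

\para{Cuspidal representations}\label{cuspidal}
Let $\tpi$ be an integral irreducible representation of $G_n$ or $D^\times$. Its
\emph{twist class} is its orbit under the unramified characters. We put
\begin{align*}
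t(\tpi)&=\text{the number of unramified characters $\chi$ such that }\tpi\chi\simeq\tpi,\\
N(\tpi)&=\text{the number of twist classes containing a representation congruent to }\tpi.
\end{align*}
We write $[a]_\ell$ for the largest power of $\ell$ dividing an integer $a$.
Vign\'eras proved the following.

\begin{enumerate}
\item[(V1)] A cuspidal $\Ql$-representation of $G_m$ is integral if and only if
its central character is. Every cuspidal $\Fl$-representation of $G_m$ has a
lift \cite[II.4.12, III.5.10]{Vig96}.
\item[(V2)] If $\ts$ is a lift of a supercuspidal $\Fl$-representation of $G_m$,
then $N(\ts)=[q^{t(\ts)}-1]_\ell$ \cite[Prop.~2.3]{Vig01}. For this wording see
\cite[Thm.~1.2]{Sec} or \cite[Prop.~1.3]{MS17}, in the split case.
\end{enumerate}
Lifts of a cuspidal representation are cuspidal, since Jacquet functors commute
with $r_\ell$.

\para{Speh representations modulo $\ell$}\label{speh}
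Fix $m$. Let $\rr$ be the Jacquet functor from $G_n$ to $G_{n-m}\times G_m$, and
let $\delta_0$ stand for the trivial representation of $G_0$. For a cuspidal
$\Ql$-representation $\ts$ of $G_m$ we have, by \cite[3.3--3.5]{Zel},
\begin{equation}\label{eq:zel}
\rr\,\delta_r(\ts)=\delta_{r-1}(\ts)\otimes\ts\nu^{r-1},\qquad
\delta_r(\ts)^\vee=\delta_r(\ts^\vee\nu^{1-r}),
\end{equation}
and the only non-zero derivative of positive order of $\delta_r(\ts)$ is
$\delta_r(\ts)^{(m)}=\delta_{r-1}(\ts)$.

\begin{pro}
Let $\sigma$ be a cuspidal $\Fl$-representation of $G_m$ and $\ts$ a lift of
$\sigma$. Then $\delta_r(\ts)$ is integral, and its reduction is irreducible and
depends only on $\sigma$ and $r$.
\end{pro}

\begin{proof}
The representation $\delta_r(\ts)$ is contained in an integral induced
representation, so it has a stable lattice $L$. Put $\delta=L\otimes\Fl$. We
first check irreducibility by derivatives, as in \cite[2.2.3]{Dat12}. The
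unitriangular group is an increasing union of pro-$p$-groups, so $\Wh_\lambda$ is
exact over $\Zl$. Thus $\Wh_\lambda(L)$ embeds in $\Wh_\lambda(\delta_r(\ts))$,
which is a line if $\lambda=(m,\dots,m)$ and zero otherwise. Since
$\Wh_\lambda(\delta)=\Wh_\lambda(L)\otimes\Fl$, the sum of the dimensions of the
$\Wh_\lambda(\delta)$ is at most $1$. Hence $\delta$ is irreducible, and its only
non-zero derivative of positive order has order $m$.

We prove independence of $\ts$ by induction on $r$, for all $\sigma$ at once.
Let $r\geq2$. The representations $\delta_i(\sigma)$ with $i<r$ are then defined,
and satisfy \eqref{eq:zel} by reduction. Put
\[
X=\delta_{r-1}(\sigma)\times\sigma\nu^{r-1},\qquad
Y=\delta_{r-1}(\sigma\nu)\times\sigma,\qquad
E=\{f\in\Hom(Y,X)\ :\ f^{(2m)}=0\}.
\]
By \eqref{eq:zel} and Frobenius reciprocity, $\delta$ embeds in $X$ and
$\delta^\vee$ embeds in $Y^\vee$. So $\delta$ is the image of a map $Y\to X$, which
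lies in $E$ because $\delta^{(2m)}=0$. The space $E$ does not involve $\ts$, so it
suffices to show that $\dim E\leq1$.

We have $\Hom(Y,X)=\Hom(\rr Y,T)$ with $T=\delta_{r-1}(\sigma)\otimes\sigma\nu^{r-1}$.
By the geometric lemma, $\rr Y$ has a filtration with the two graded pieces
\[
Y_1=\big(\delta_{r-2}(\sigma\nu)\times\sigma\big)\otimes\sigma\nu^{r-1}
\qquad\text{and}\qquad
Y_2=\delta_{r-1}(\sigma\nu)\otimes\sigma .
\]
By duality and Frobenius reciprocity,
\[
\Hom(Y_1,T)=\Hom\big(\rr(\delta_{r-1}(\sigma)^\vee),\
\delta_{r-2}(\sigma\nu)^\vee\otimes\sigma^\vee\big).
\]
Both representations on the right are irreducible, so this space has dimension at
most $1$. The representations $Y_2$ and $T$ are irreducible too. If they are not
isomorphic, $\dim\Hom(Y,X)\leq1$ and we are done. If they are, then
$\dim\Hom(Y,X)\leq2$ and $Y\simeq X$. An isomorphism $Y\to X$ is not in $E$, since
$X^{(2m)}\neq0$ by the Leibniz rule. So again $\dim E\leq1$.
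\end{proof}

\para{Classification}\label{classification}
Order the compositions of $n$ lexicographically. For $\pi$ irreducible, let
$\lambda_\pi$ be the largest $\lambda$ with $\Wh_\lambda(\pi)\neq0$. We need the
following part of the classification by multisegments,
\cite[V.12]{Vig98} or \cite[\S9]{MS14}.

\begin{enumerate}
\item[(V3)] Every irreducible $\Fl$-representation $\pi$ of $G_n$ occurs exactly
once in some product of super-Speh representations, all of whose other
constituents $\pi'$ satisfy $\lambda_{\pi'}<\lambda_\pi$.
\end{enumerate}
(In these references the representation attached to a segment is defined
differently, and shown to be the reduction of an $\ell$-adic Speh representation.
It is therefore the same as ours.)

\begin{cor}
The group $\RR(G_n,\Fl)$ is spanned by the products of super-Speh
representations. In particular
$r_\ell:\RR^{\rm int}(G_n,\Ql)\to\RR(G_n,\Fl)$ is surjective.
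\end{cor}

\begin{proof}
The first assertion follows from (V3) by induction on $\lambda_\pi$. The second
follows because super-Speh representations lift and induction commutes with
$r_\ell$.
\end{proof}

\subsection{Representations of $D^\times$}

Put $U=\OO_D^\times$ and let $U^1$ be the pro-$p$-group of principal units. The
quotients $D^\times/U\simeq\mathbb Z$ and $U/U^1\simeq\mathbb F_{q^d}^\times$ are
cyclic, and the characters of $D^\times/U$ are the unramified characters. As
$D^\times$ is compact modulo its centre, its irreducible representations are
finite-dimensional. Over $\Ql$, they are integral if and only if their central
character is. Over $\Fl$, they have finite image.

\para{Injectivity of the Brauer character}\label{injective}
This is the usual reduction to finite groups.

\begin{lem}
An element $y\in\RR(D^\times,\Fl)$ with $\tilde\theta_y=0$ is zero.
\end{lem}

\begin{proof}
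The element $y$ comes from a finite quotient $D^\times/M$. Let $g\in D^\times$ have
order prime to $\ell$ in this quotient. Replacing $g$ by a suitable power
$g^{\ell^a}$, which has the same image, we may assume that $g$ also has order prime
to $\ell$ in the finite group $D^\times/K^\times U^1$. The elliptic elements are
dense, so the open set $g(M\cap U^1)$ contains one, and it has order prime to
$\ell$ modulo the centre. Thus the classical Brauer character of $y$ on
$D^\times/M$ vanishes, and $y=0$ by \cite[18.2]{Serre}.
\end{proof}

\para{Cyclic quotients}\label{clifford}
We recall a standard case of Clifford theory \cite{Cli}, valid over $\Ql$ and $\Fl$.

\begin{lem}
Let $M$ be a normal subgroup of a group $\Gamma$ with cyclic quotient, and $V$ a
finite-dimensional irreducible representation of $\Gamma$. Then $V|_M$ is a direct
sum of pairwise non-isomorphic irreducible representations forming one
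$\Gamma$-orbit, say of size $t$. The irreducible representations of $\Gamma$ which
share a constituent with $V$ on $M$ are the twists $V\chi$ by characters $\chi$ of
$\Gamma/M$. Finally $V\chi\simeq V$ if and only if $\chi^t=1$.
\end{lem}

\begin{proof}
Let $\eta$ be a constituent of $V|_M$ and $I$ its stabilizer, of index $t$. Since
$I/M$ is cyclic, $\eta$ extends to $I$. The irreducible representations of $I$
containing $\eta$ are the twists of this extension by the characters of $I/M$, and
they are pairwise non-isomorphic. Induction maps them bijectively onto the
irreducible representations of $\Gamma$ containing $\eta$. It remains to note that
characters of $I/M$ extend to $\Gamma/M$.
\end{proof}

\para{The group of units}\label{units}
Let $A$ be the cyclic group of $\Ql$-characters of $U/U^1$ whose order is a power
of $\ell$.

\begin{lem}
Let $\eta$ be an irreducible $\Ql$-representation of $U$. Its reduction $\bar\eta$
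is irreducible, and the lifts of $\bar\eta$ are the $\eta\chi$ with $\chi\in A$.
\end{lem}

\begin{proof}
Since $U^1$ is pro-$p$, reduction is a bijection between its irreducible
representations over the two fields \cite[15.5]{Serre}. So by Lemma \ref{clifford},
$\bar\eta|_{U^1}$ is multiplicity free and its constituents form one $U$-orbit, say
of size $s$. Hence $\bar\eta$ is irreducible.

Any lift of $\bar\eta$ has the same restriction to $U^1$ as $\eta$, so it is
$\eta\chi$ for a character $\chi$ of $U/U^1$. From $\bar\eta\bar\chi\simeq\bar\eta$
we get $\bar\chi^s=1$. So the prime-to-$\ell$ part of $\chi$ fixes $\eta$, and we
may take $\chi\in A$. Conversely, the elements of $A$ have trivial reduction.
\end{proof}

\para{An upper bound for the number of congruences}\label{bound}
We keep the notation $t(\cdot)$ and $N(\cdot)$ of \ref{cuspidal}.

\begin{pro}
Let $\trho$ be an integral irreducible representation of $D^\times$. Put
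$t=t(\trho)$, and let $w$ be the length of $r_\ell\trho$. Then the restriction of
$r_\ell\trho$ to $U$ has length $t$, and
\[
w\,N(\trho)\ \leq\ [q^t-1]_\ell .
\]
\end{pro}

\begin{proof}
By Lemma \ref{clifford}, $\trho|_U$ has length $t$. By Lemma \ref{units}, so has
its reduction. Fix a constituent $\eta$ of $\trho|_U$. Each composition factor of
$r_\ell\trho$ contains a conjugate of $\bar\eta$, hence contains $\bar\eta$, and it
does so exactly once. So $\bar\eta$ has multiplicity $w$ in $r_\ell\trho$.

Choose $g\in D^\times$ acting on the residue field of $D$ by $x\mapsto x^q$. Let
$\trho'$ be irreducible and congruent to $\trho$. By Lemma \ref{units}, $\trho'|_U$
has $t$ constituents, of which $w$ are lifts of $\bar\eta$. By Lemma \ref{clifford}
they are distinct and form an orbit under the cyclic group $D^\times/U$, so they are
fixed by $g^t$. Representations in different twist classes have no constituent in
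common. Therefore $\bar\eta$ has at least $wN(\trho)$ lifts fixed by $g^t$.

By Lemma \ref{units}, the map $\chi\mapsto\eta\chi$ identifies the set of lifts of
$\bar\eta$ with a quotient of $A$, which is a cyclic $\ell$-group. As $g^t$ fixes
$\eta$, it acts on this group by $\chi\mapsto\chi^{q^t}$. It thus has at most
$[q^t-1]_\ell$ fixed points.
\end{proof}

\section{$\ell$-modular correspondences}

\subsection{Proofs of the main statements}

\para{Integrality}\label{integrality}
By \ref{classical}, $\LJ_{\Ql}$ preserves central characters, so it maps
$\RR^{\rm int}(G,\Ql)$ into $\RR^{\rm int}(D^\times,\Ql)$. Conversely, if
$j\delta_r(\ts)$ is integral, then so is the central character of $\delta_r(\ts)$,
hence that of $\ts$. By (V1), $\ts$ is then integral, and so is $\delta_r(\ts)$.
Thus $j$ and $j^{-1}$ both preserve integrality.

\para{Proof of Theorem \ref{thmLJ}}
Since $r_\ell$ is surjective for $G$ (Corollary \ref{classification}), the first
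assertion follows from Lemma \ref{brauer} by additivity.

Let $\gamma,\gamma'$ be as in (i), and use the same pair $(n,z)$ for both. Let $\tpi$
be an integral irreducible representation of $G$. Then $\LJ_{\Ql}[\tpi]$ is zero or,
up to sign, an irreducible representation with the same central character $\omega$.
Multiplying \eqref{eq:char} by $u_\omega^{-1}$ and using \eqref{eq:brauer}, we get
\begin{equation}\label{eq:transfer}
\tilde\theta_{r_\ell\tilde x}(\gamma)=(-1)^{d-1}\,
\tilde\theta_{r_\ell\LJ_{\Ql}(\tilde x)}(\gamma')
\end{equation}
for $\tilde x=[\tpi]$, and hence for all $\tilde x\in\RR^{\rm int}(G,\Ql)$. Every
elliptic element of $D^\times$ matches an element of $G$. So by Lemma \ref{injective},
$r_\ell\LJ_{\Ql}(\tilde x)$ depends only on $r_\ell\tilde x$. As $r_\ell$ is
surjective, there is a unique homomorphism $\LJ_{\Fl}$ satisfying (ii). It satisfies
(i) by \eqref{eq:transfer}, and (i) determines it by Lemma \ref{injective}. \qed

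\para{Matching the lifts}\label{matching}
The main theorem rests on the following statement.

\begin{pro}
Let $\sigma$ be a supercuspidal $\Fl$-representation of $G_m$, with $d=mr$. Then
$(-1)^{r-1}\LJ_{\Fl}[\delta_r(\sigma)]$ is the class of an irreducible representation
$\rho$, and $\ts\mapsto j\delta_r(\ts)$ is a bijection from the lifts of $\sigma$ onto
the lifts of $\rho$.
\end{pro}

\begin{proof}
Write $\Phi(\ts)=j\delta_r(\ts)$. The map $\Phi$ is injective on the cuspidal
$\Ql$-representations of $G_m$ and commutes with twists. So it preserves $t(\cdot)$ and
is injective on twist classes. By \eqref{eq:j}, Proposition \ref{speh} and Theorem
\ref{thmLJ}(ii), every lift $\ts$ of $\sigma$ satisfies
\[
r_\ell\,\Phi(\ts)=(-1)^{r-1}\LJ_{\Fl}[\delta_r(\sigma)].
\]
Fix one lift $\ts$. Put $\trho=\Phi(\ts)$ and $t=t(\ts)=t(\trho)$, and let $w$ be the
length of $r_\ell\trho$. Since $\Phi$ sends all lifts of $\sigma$ to representations
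congruent to $\trho$, (V2) and Proposition \ref{bound} give
\[
[q^t-1]_\ell\ =\ N(\ts)\ \leq\ N(\trho)\ \leq\ \frac{[q^t-1]_\ell}{w}.
\]
Hence $w=1$, that is, $\rho=r_\ell\trho$ is irreducible, and $N(\ts)=N(\trho)$.

The last equality shows that any lift $\trho'$ of $\rho$ has the form $\Phi(\ts')\chi$,
with $\ts'$ a lift of $\sigma$ and $\chi$ unramified. Comparing central characters, we
see that $\chi$ is integral. Reducing, we find $\rho\simeq\rho\bar\chi$. As $\rho|_U$ has
length $t$, Lemma \ref{clifford} gives $\bar\chi^t=1$. By the same lemma, the
Teichm\"uller lift of $\bar\chi$ fixes $\trho$, hence also $\ts$. So
$\sigma\bar\chi\simeq\sigma$. Thus $\ts'\chi$ is a lift of $\sigma$, and
$\trho'=\Phi(\ts'\chi)$.
\end{proof}

\para{Proof of Theorem \ref{thmJL}}\label{proofJL}
By Proposition \ref{matching}, each super-Speh representation $\delta$ of $G$ determines
an irreducible representation $\rho_\delta$ with $\LJ_{\Fl}[\delta]=\pm[\rho_\delta]$.
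Moreover $\rho_\delta$ has lifts, and for every lift $\trho$ the representation
$j^{-1}(\trho)=Z(\JL_{\Ql}(\trho))$ is a lift of $\delta$. In particular $\rho_\delta$
determines $\delta$. It only remains to prove that $\delta\mapsto\rho_\delta$ is
surjective, for its inverse ${}^z\JL_{\Fl}$ then has all the stated properties and is
clearly unique.

A product of at least two super-Speh representations is the reduction of a properly
induced representation, so $\LJ_{\Fl}$ kills it. By Corollary \ref{classification}, the
image of $\LJ_{\Fl}$ is therefore spanned by the classes $[\rho_\delta]$. Now let
$\rho\in\Irr_{\Fl}(D^\times)$. It occurs in the regular representation of a finite
quotient of $D^\times$, hence in $r_\ell\trho$ for some integral irreducible $\trho$. By
\ref{integrality} and \eqref{eq:j},
\[
r_\ell\trho=\pm\LJ_{\Fl}\big(r_\ell\,j^{-1}(\trho)\big).
\]
So $r_\ell\trho$ is a linear combination of the $[\rho_\delta]$, and its constituent
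$\rho$ is one of the $\rho_\delta$. \qed

\para{The kernel of the transfer}
We also recover the remaining assertions of \cite[Th\'eor\`eme 3.1.4]{Dat12}.

\begin{cor}
The homomorphism $\LJ_{\Fl}$ is surjective, and its kernel is spanned by the properly
induced representations.
\end{cor}

\begin{proof}
By Corollary \ref{classification}, the span of the properly induced representations is
the span of the products of at least two super-Speh representations. It is killed by
$\LJ_{\Fl}$, and together with the super-Speh representations of $G$ it generates
$\RR(G,\Fl)$. The latter are sent bijectively, up to sign, onto a basis of
$\RR(D^\times,\Fl)$.
\end{proof}

\end{document}
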